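\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}_1}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dv}{\operatorname{div}}

\title[Bi-Lipschitz regularity of 2-varifolds]{A Short Proof of the Bi-Lipschitz Regularity of 2-Varifolds with the Critical Allard Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bi and Zhou proved that an integral $2$-varifold in the unit ball, passing through the origin, with area close to $\pi$ and with mean curvature small in $L^2$, has a conformal bi-Lipschitz parameterization which is $W^{2,2}$-close to a flat disk. We give a short proof of the full statement. One test field in the first variation formula shows that the flatness of the support is square summable over dyadic scales at every point. This gives a bi-Lipschitz chart at the outset, and the rest of the proof takes place in the plane.
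\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider an integral $m$-varifold $V=\underline{v}(\Sigma,\theta)$ in an open set $U\subset\R^n$, with weight measure $\mu=\theta\cH^m\llcorner\Sigma$. It has generalized mean curvature $H\in L^1_{loc}(d\mu)$ if
\begin{equation}\label{first variation}
\int \dv_\Sigma X\,d\mu=-\int X\cdot H\,d\mu\qquad\text{for all }X\in C^1_c(U,\R^n).
\end{equation}
Suppose the support contains the origin and $\mu(B_1)$ is close to the volume of the unit $m$-disk. If $H$ is small in $L^p$ for some $p>m$, Allard's theorem \cite{A} represents the support near the origin as a $C^{1,1-m/p}$ graph. For the critical exponent $p=m=2$, Zhou \cite{Z} obtained a bi-H\"older parameterization, and Bi \& Zhou \cite[Theorem 1.1]{BZ} then proved the following result.

\begin{theorem}\label{main}
There is $\varepsilon_0=\varepsilon_0(n)>0$ with the following property. Let $V=\underline{v}(\Sigma,\theta)$ be an integral $2$-varifold in $U\supset B_1$, with $0\in\Sigma=\spt\mu$ and generalized mean curvature $H\in L^2(d\mu)$. Assume that, for some $\varepsilon\le\varepsilon_0$,
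\begin{equation}\label{allard}
\mu(B_1)\le(1+\varepsilon)\pi\qquad\text{and}\qquad\Big(\int_{B_1}|H|^2d\mu\Big)^{\frac12}\le\varepsilon .
\end{equation}
Then there is a conformal bi-Lipschitz map $f:D_1\to f(D_1)\subset\Sigma$ such that
\begin{enumerate}
\item $\Sigma\cap B_{1-\psi}\subset f(D_1)$;
\item $(1-\psi)|x-y|\le|f(x)-f(y)|\le(1+\psi)|x-y|$ for all $x,y\in D_1$;
\item $df\otimes df=e^{2w}(dx\otimes dx+dy\otimes dy)$, where $w\in W^{1,2}(D_1)\cap L^\infty(D_1)$ and
\[
\|w\|_{L^\infty(D_1)}+\|\nabla w\|_{L^2(D_1)}+\|\nabla^2w\|_{L^1(D_1)}\le\psi;
\]
\item $f\in W^{2,2}(D_1,\R^n)$ and $\|f-\ii\|_{W^{2,2}(D_1)}\le\psi$ for a linear isometric embedding $\ii:\R^2\to\R^n$.
\end{enumerate}
Here $\psi$ depends only on $n$ and $\varepsilon$, and tends to $0$ as $\varepsilon\to0$.
\end{theorem}

The model for this result is the work of M\"uller \& \v{S}ver\'ak \cite{MS} on smooth surfaces with small total curvature. It is the local input in the global regularity theory of Rupp \& Scharrer \cite{RS}. The purpose of this paper is to give a simpler proof.

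The proof in \cite{BZ}, the only one we know, has to overcome two difficulties. The first is to find a conformal parameterization of a set not yet known to be a Lipschitz surface. For this, Semmes' $W^{1,p}$ parameterization \cite{Se} is extended to varifolds. It is used to construct Jordan domains with a quadratic isoperimetric inequality, to which the theory of Lytchak \& Wenger \cite{LW} on energy minimizers in metric spaces applies. The second is to show that $e^{-2w}$ is an $A_2$-weight. This goes through a quasi-symmetry estimate, a blow-up argument at all scales and a $BMO$ estimate. The bi-Lipschitz bound comes last.

We obtain a bi-Lipschitz bound first, and all of these steps become unnecessary. The quantity we control is the following.

\begin{definition}
For $x\in\Sigma$ and $r>0$, the flatness of $\Sigma$ in $B(x,r)$ is
\[
\beta(x,r)=\min_{L\ni x}\ \sup_{z\in\Sigma\cap B(x,r)}\frac{d(z,L)}{r},
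\]
where $L$ runs over the planes through $x$. A minimizing plane is called optimal.
\end{definition}

\begin{theorem}\label{square}
Let $V$ be as in Theorem \ref{main}, let $\alpha\in(0,\frac1{20})$, and let $\varepsilon$ be small depending on $n$ and $\alpha$. Then for every $x\in\Sigma\cap B_{1-3\alpha}$,
\[
\sum_{k\ge1}\beta(x,2^{-k}\alpha)^2\le\psi(\varepsilon|\alpha).
\]
\end{theorem}

An estimate of this type appears in \cite[Section 7]{BZ}, but averaged in $x$, and in that form it leads to a $W^{1,p}$ parameterization. The pointwise bound is the new step here. Its proof rests on a mean value property: each point of $\Sigma$ almost coincides with a weighted center of mass of $\mu$ around it. The center of mass is a smooth function of the point, so Taylor's formula gives a decay of flatness. Neither Lipschitz approximation nor harmonic approximation is needed.

The closest earlier argument is the proof of Allard's theorem for bounded $H$ by De Philippis, Gasparetto \& Schulze \cite{DGS}. Our test field is a smooth version of the one in their weighted monotonicity formula. They discard a term with a sign, and continue with a Harnack inequality and a viscosity argument, whereas we keep that term and estimate it. Centers of mass have also been used to improve flatness in the study of almost uniform measures \cite{DKT}.

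Toro \cite{T} and David \& Toro \cite[Theorem 1.13]{DT} showed that square summable flatness makes Reifenberg's construction \cite{R} bi-Lipschitz. We need a constant close to $1$, so we include a complete proof of the following statement by their method.

\begin{theorem}\label{chart}
Under the assumptions of Theorem \ref{square}, there are a two dimensional subspace $T$ and a map $F:T\cap B_{1-4\alpha}\to\Sigma$ such that, with $\psi=\psi(\varepsilon|\alpha)$,
\begin{enumerate}
\item $|F(a)-a|\le\psi$ for all $a$;
\item $(1-\psi)|a-a'|\le|F(a)-F(a')|\le(1+\psi)|a-a'|$ for all $a,a'$;
\item the image of $F$ contains $\Sigma\cap B_{1-5\alpha}$.
\end{enumerate}
\end{theorem}

With this chart, the conformal parameterization comes from the Beltrami equation with a small coefficient, and the $A_2$ property is a classical fact about planar quasiconformal maps. The final step follows \cite[Section 6]{BZ}: a weighted estimate for the mean curvature equation, and then the moving frame argument of H\'elein \cite{H}. No result of \cite{BZ} or \cite{Z} is assumed. Besides textbook varifold theory and Brakke's perpendicularity theorem, we quote only Lemma \ref{monotonicity} and Theorems \ref{beltrami}, \ref{weighted} and \ref{wente}, all of which are classical.

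Section \ref{basic} contains the standard consequences of the monotonicity formula. Theorem \ref{square} is proved in Section \ref{flatness}. Assuming Theorem \ref{chart}, we construct the conformal parameterization in Section \ref{existence} and prove Theorem \ref{main} in Section \ref{lipschitz}. The proof of Theorem \ref{chart}, which uses only Sections \ref{basic} and \ref{flatness}, is given in Section \ref{chart proof}.

Throughout, $V$ is as in Theorem \ref{main}. Until the last step of Section \ref{lipschitz}, $\alpha\in(0,\frac1{20})$ is fixed and $\varepsilon$ is small depending on $n$ and $\alpha$. Our notation is as follows.
\begin{itemize}
\item $C$ is a constant depending only on $n$, and $\psi=\psi(\varepsilon|\alpha)$ is a positive quantity depending only on $n,\alpha,\varepsilon$ which tends to $0$ as $\varepsilon\to0$. Both may change from line to line.
\item $B(x,r)\subset\R^n$ and $D(x,r)\subset\R^2$ are closed balls, $B_r=B(0,r)$ and $D_r=D(0,r)$. Their interiors are $\mathring B$ and $\mathring D$.
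\item A plane is a two dimensional affine subspace $L$. The orthogonal projection onto it is $\Pi_L$, and $P_L$ is the linear part of $\Pi_L$.
\item In an integral with respect to $d\mu(z)$, $v^\perp$ is the component of $v$ normal to $T_z\Sigma$.
\end{itemize}

\section{Basic Properties}\label{basic}

The facts in this section are known, see \cite{A}, \cite{Z} and \cite[Section 2]{BZ}. By Brakke's theorem \cite[Chapter 5]{B}, $H$ is normal to $\Sigma$ almost everywhere. Hence Simon's monotonicity formula holds in the following form.

\begin{lemma}[{\cite{S93}, \cite[Appendix]{KS}}]\label{monotonicity}
Let $x\in\Sigma$ and $B(x,r)\subset B_1$. The density $\Theta(x)=\lim_{s\to0}\mu(B(x,s))/\pi s^2$ exists, $\Theta(x)\ge1$, and
\begin{equation}\label{mono}
\pi\Theta(x)+\int_{B(x,r)}\Big|\frac H4+\frac{(z-x)^\perp}{|z-x|^2}\Big|^2d\mu(z)=Q(x,r),
\end{equation}
where
\[
Q(x,r)=\frac{\mu(B(x,r))}{r^2}+\frac1{2r^2}\int_{B(x,r)}(z-x)\cdot H\,d\mu+\frac1{16}\int_{B(x,r)}|H|^2d\mu .
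\]
\end{lemma}

So $Q(x,r)$ is at least $\pi$ and is nondecreasing in $r$. The Cauchy--Schwarz inequality applied to the middle term of $Q$ gives
\begin{equation}\label{Q and mass}
\big|Q(x,r)^{\frac12}-r^{-1}\mu(B(x,r))^{\frac12}\big|\le\varepsilon/4 .
\end{equation}
In particular, $\mu(B(x,r))\ge(1-\varepsilon)\pi r^2$.

\begin{lemma}\label{top}
There is a two dimensional subspace $T$ such that
\begin{enumerate}
\item $d(z,T)\le\psi$ for $z\in\Sigma\cap B_{1-\alpha}$, and $d(a,\Sigma)\le\psi$ for $a\in T\cap B_{1-\alpha}$;
\item $\mu(B(x,\alpha))\le(1+\psi)\pi\alpha^2$ for $x\in B_{1-2\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to show that any sequence $V_j$ with $\varepsilon_j\to0$ has a subsequence for which (1) and (2) hold with errors tending to $0$. By Allard's compactness theorem \cite{A,S83}, a subsequence converges in $\mathring B_1$ to a stationary integral varifold of mass at most $\pi$. The lower mass bound above shows that the supports converge locally as well. So the origin is in the support of the limit. By monotonicity the limit is a cone with density one at its vertex. It is smooth there by Allard's regularity theorem, so it is a plane $T$ with multiplicity one. Now (1) follows from the convergence of the supports, and (2) from the convergence of the measures.
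\end{proof}

\begin{lemma}\label{all scales}
For every $x\in\Sigma\cap B_{1-2\alpha}$ the following hold.
\begin{enumerate}
\item $(1-\psi)\pi r^2\le\mu(B(x,r))\le(1+\psi)\pi r^2$ for $r\le\alpha$.
\item $\displaystyle\int_{B(x,\alpha)}\frac{|(z-x)^\perp|^2}{|z-x|^4}\,d\mu(z)\le\psi$.
\item For $r\le\alpha/2$ there is a plane $L\ni x$ with $d(z,L)\le\psi r$ for $z\in\Sigma\cap B(x,r)$ and $d(a,\Sigma)\le\psi r$ for $a\in L\cap B(x,r)$. In particular, $\beta(x,r)\le\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{top}(2) and \eqref{Q and mass} give $\pi\le Q(x,r)\le Q(x,\alpha)\le\pi+\psi$. Thus (1) follows from \eqref{Q and mass}, and (2) from \eqref{mono} and \eqref{allard}. By (1), rescaling $B(x,2r)$ to $B_1$ produces a varifold which satisfies \eqref{allard} with $\psi$ in place of $\varepsilon$. Lemma \ref{top}(1) for this varifold, with $\frac1{40}$ in place of $\alpha$, gives (3).
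\end{proof}

\begin{remark}\label{unit density}
By (1), $1\le\Theta<2$ on $\Sigma\cap B_{1-2\alpha}$. Since $V$ is integral, $\mu=\cH^2\llcorner\Sigma$ in $B_{1-2\alpha}$.
\end{remark}

\begin{lemma}\label{planes}
Let $x\in\Sigma\cap B_{1-2\alpha}$ and $r\le\alpha/2$. If $\Sigma\cap B(x,r)$ lies within distance $br$ of each of two planes $L,L'$, then
\[
\|P_L-P_{L'}\|\le Cb\qquad\text{and}\qquad|\Pi_L-\Pi_{L'}|\le Cbr\ \text{ on }B(x,2r).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{all scales}(3) there are $y_1,y_2\in\Sigma\cap B(x,r)$ such that the vectors $2(y_i-x)/r$ are within $\psi$ of an orthonormal pair. Let $L_*$ be the plane through $x,y_1,y_2$. As $|(I-P_L)(y_i-x)|\le2br$ and the two planes have the same dimension, $\|P_L-P_{L_*}\|=\|(I-P_L)P_{L_*}\|\le Cb$. The same holds for $L'$, which proves the first estimate. The second follows from $\Pi_L(a)=\Pi_L(x)+P_L(a-x)$ and $|\Pi_L(x)-x|\le br$.
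\end{proof}

\section{Flatness of $\Sigma$}\label{flatness}

Fix a smooth function $\rho\ge0$ on $[0,\infty)$ which is a positive constant on $[0,\frac12]$, vanishes on $[1,\infty)$, and has $\int_0^\infty t\rho(t)\,dt=1$.

\begin{lemma}[Mean value property]\label{mean value}
Let $y\in\Sigma\cap B_{1-2\alpha}$, $r\le\alpha$, and let $e$ be a unit vector. Put $M=\sup_{z\in\Sigma\cap B(y,r)}|e\cdot(z-y)|$. Then
\[
\Big|\frac1{r^2}\int\rho\Big(\frac{|z-y|}r\Big)\,e\cdot(z-y)\,d\mu(z)\Big|\le\psi M+C\int_{B(y,r)}|H|\Big(\frac r{|z-y|}\Big)^{\frac14}d\mu(z).
\]
\end{lemma}

\begin{proof}
Translate and rescale so that $y=0$ and $r=1$, and write $t=|z|$. For $0<s<1$ set
\[
\zeta(t)=\int_t^\infty u\rho(u)\,du,\qquad\phi(t)=\frac{\zeta(t)-\zeta(t/s)}{t^2},\qquad\gamma(t)=\int_t^\infty u\phi(u)\,du .
\]
Near $t=0$, $\phi$ is constant and $\gamma$ is a polynomial in $t^2$. Both vanish for $t\ge1$. For $0<t\le1$,
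\[
2\phi+t\phi'=s^{-2}\rho(t/s)-\rho(t),\qquad0\le\phi\le t^{-2},\qquad|\phi'|\le Ct^{-3},\qquad0\le\gamma\le\log\tfrac1t .
\]
Consider the smooth vector field
\[
X(z)=\phi(t)\,(e\cdot z)\,z+\gamma(t)\,e .
\]
It is supported in $B_1$, and $|X|\le1+\log\frac1t\le Ct^{-1/4}$ there. Since $\gamma'=-t\phi$, the two terms of $\dv_\Sigma X$ which contain $e\cdot(z-z^\perp)$ cancel, and
\[
\dv_\Sigma X=\Big(s^{-2}\rho(t/s)-\rho(t)-\frac{\phi'(t)}t|z^\perp|^2\Big)\,e\cdot z .
\]
So \eqref{first variation} gives
\[
\Big|\int\rho(t)\,e\cdot z\,d\mu\Big|\le\frac{C\mu(B_s)}s+CM\int_{B_1}\frac{|z^\perp|^2}{t^4}\,d\mu+C\int_{B_1}|H|\,t^{-\frac14}d\mu .
\]
Apply Lemma \ref{all scales}(1) and (2), and let $s\to0$.
\end{proof}

We measure the mean curvature by the scale invariant quantity
\[
h(x,r)=\Big(\int_{B(x,r)}\frac{|z-x|}r\,|H|^2d\mu(z)\Big)^{\frac12}.
\]
The weight is there to make $h$ square summable. Indeed, for each $z$ the ratios $|z-x|/(2^{-k}\alpha)$ which do not exceed $1$ add up to at most $2$. Therefore
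\begin{equation}\label{h sum}
\sum_{k\ge1}h(x,2^{-k}\alpha)^2\le2\varepsilon^2\qquad\text{for }x\in B_{1-\alpha}.
\end{equation}

\begin{proposition}[Decay of flatness]\label{decay}
There is an integer $N=N(n)$ such that, for $x\in\Sigma\cap B_{1-3\alpha}$ and $r\le\alpha/2$,
\[
\beta(x,2^{-N}r)\le\tfrac12\beta(x,r)+Ch(x,r).
\]
\end{proposition}

\begin{proof}
All points of $\Sigma\cap B(x,r)$ lie in $B_{1-2\alpha}$, so Lemmas \ref{all scales} and \ref{mean value} apply to them. Normalize so that $x=0$ and $r=2$, and write $\beta=\beta(0,2)\le\psi$ and $h=h(0,2)$. Let $W$ be the orthogonal complement of an optimal plane, and let $q$ be the orthogonal projection onto $W$. Then $|qz|\le2\beta$ on $\Sigma\cap B_2$. For all $y$ in the ball $B_{1/4}\subset\R^n$ define
\[
u(y)=\frac{\int\rho(|z-y|)\,qz\,d\mu(z)}{\int\rho(|z-y|)\,d\mu(z)}\in W .
\]
The denominator is at least $\rho(0)\mu(B_{1/4})\ge1/C$, and $\mu(B_2)\le C$. Differentiating under the integral signs,
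\begin{equation}\label{u smooth}
|Du|+|D^2u|\le C\beta\qquad\text{on }B_{1/4}.
\end{equation}

Now let $y\in\Sigma\cap B_{1/4}$. By the Cauchy--Schwarz inequality and Lemma \ref{all scales}(1),
\[
\int_{B(y,1)}\frac{|H|}{|z-y|^{1/4}}\,d\mu\le Ch\Big(\int_{B(y,1)}\frac{d\mu}{|z|\,|z-y|^{1/2}}\Big)^{\frac12}\le Ch,
\]
because the last integrand is at most $|z|^{-3/2}+|z-y|^{-3/2}$. For a unit vector $e\in W$, Lemma \ref{mean value} applies on $B(y,1)$ with $M\le4\beta$. It follows that
\begin{equation}\label{u close}
|qy-u(y)|\le\psi\beta+Ch\qquad\text{for }y\in\Sigma\cap B_{1/4}.
\end{equation}
In particular, $|u(0)|\le\psi\beta+Ch$. Put $A=Du(0):\R^n\to W$. By \eqref{u smooth}, \eqref{u close} and Taylor's formula,
\[
|(q-A)y|\le C\beta|y|^2+\psi\beta+Ch\qquad\text{for }y\in\Sigma\cap B_{1/4}.
\]
Since $\|A\|\le C\beta\le\frac12$, the map $q-A:\R^n\to W$ is invertible on $W$, with inverse of norm at most $2$. Its kernel is therefore a plane $L\ni0$, and $d(y,L)\le2|(q-A)y|$. Hence, for $\tau\le\frac18$,
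\[
\beta(0,2\tau)\le\big(C\tau+\psi/\tau\big)\beta+Ch/\tau .
\]
Choose $\tau=2^{-N}$ with $C\tau\le\frac14$, and then $\varepsilon$ so small that $\psi/\tau\le\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
Put $\beta_k=\beta(x,2^{-k}\alpha)$. Then $\beta_k\le\psi$ by Lemma \ref{all scales}(3), and $\beta_{k+N}^2\le\frac12\beta_k^2+Ch(x,2^{-k}\alpha)^2$ by Proposition \ref{decay}. With \eqref{h sum} we get, for every $m$,
\[
\sum_{k=1}^m\beta_k^2\le N\psi^2+\frac12\sum_{k=1}^m\beta_k^2+C\varepsilon^2 .
\]
Absorb the middle term and let $m\to\infty$.
\end{proof}

\section{Existence of conformal parameterizations}\label{existence}

In this section and the next we assume Theorem \ref{chart}. We identify $T$ with $\R^2=\C$ and denote its inclusion in $\R^n$ by $\ii$. We first recall the solution of the Beltrami equation.

\begin{theorem}[{\cite{Bo}; see \cite[Chapters 3 and 5]{AIM}}]\label{beltrami}
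There is $k_0\in(0,1)$ with the following property. If $\nu:\C\to\C$ is measurable, vanishes outside $D_1$, and $\|\nu\|_{\infty}\le k_0$, then there is a quasiconformal homeomorphism $\chi\in W^{1,4}_{loc}$ of $\C$ with
\[
\bar\partial\chi=\nu\,\partial\chi\qquad\text{and}\qquad\sup_{z\in\C}|\chi(z)-z|\le C\|\nu\|_\infty .
\]
It is quasi-symmetric: $|\chi(p')-\chi(c)|\le C|\chi(p)-\chi(c)|$ whenever $|p'-c|\le2|p-c|$.
\end{theorem}

The inverse $\kappa=\chi^{-1}$ is also quasiconformal. We use the standard facts that such maps preserve null sets, have almost everywhere positive Jacobians, satisfy the change of variables formula, and preserve $W^{1,2}_{loc}$ under composition, with the usual chain rule \cite[Chapter 3]{AIM}. The next lemma is well known, and we include its short proof.

\begin{lemma}\label{A2}
If $k_0$ is small enough, the Jacobian $J$ of $\kappa$ satisfies
\[
\int_DJ\,\int_DJ^{-1}\le C|D|^2\qquad\text{for every disk }D\subset\C .
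\]
\end{lemma}

\begin{proof}
Let $D=D(x,r)$, $c=\kappa(x)$ and $s=\max_D|\kappa-c|$. Then $\int_DJ=|\kappa(D)|\le\pi s^2$. By quasi-symmetry, $|\chi-x|\le Cr$ on $D(c,2s)$. Take a cutoff $\eta$ supported in $D(c,2s)$, with $\eta=1$ on $D(c,s)$ and $|\nabla\eta|\le C/s$. The function $u=\eta(\chi-x)$ satisfies
\[
\bar\partial u=\nu\,\partial u+(\chi-x)(\bar\partial\eta-\nu\,\partial\eta).
\]
For small $k_0$, the Calder\'on--Zygmund inequality $\|\partial u\|_{L^4}\le C\|\bar\partial u\|_{L^4}$ lets us absorb the term $\nu\,\partial u$. This gives $\|\partial u\|_{L^4}^4\le Cr^4/s^2$. Therefore
\[
\int_DJ^{-1}=\int_{\kappa(D)}(\det\nabla\chi)^2\le\int_{D(c,s)}|\partial\chi|^4\le Cr^4/s^2 .\qedhere
\]
\end{proof}

Let $g=dF\otimes dF$. By Theorem \ref{chart}(2), its eigenvalues lie in $[1-\psi,1+\psi]$ almost everywhere on $D_{1-4\alpha}$. So we can write $g=\lambda^2|dz+\nu\,d\bar z|^2$ with $\lambda>0$ and $|\nu|\le\psi$. Extend $\nu$ by zero, and let $\chi$, $\kappa$, $J$ be as above. Then
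\begin{equation}\label{kappa close}
|\chi(z)-z|+|\kappa(z)-z|\le\psi\qquad\text{for all }z\in\C .
\end{equation}

\begin{proposition}\label{conformal}
The map $f=F\circ\kappa:D_{1-7\alpha}\to\Sigma$ is continuous, injective and of class $W^{1,2}$, and $|f-\ii|\le\psi$. Almost everywhere,
\begin{equation}\label{conformal factor}
df\otimes df=\kappa^*g=e^{2w}|dz|^2\qquad\text{with}\qquad(1-\psi)J\le e^{2w}\le(1+\psi)J .
\end{equation}
Moreover, in the sense of distributions on $\mathring D_{1-7\alpha}$,
\begin{equation}\label{mean curvature equation}
\Delta f=(H\circ f)\,e^{2w}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{kappa close}, $\kappa(D_{1-7\alpha})\subset\mathring D_{1-6\alpha}$, and the first assertions follow from Theorem \ref{chart}. Since $d\chi=\partial\chi\,(dz+\nu\,d\bar z)$, the metric $g$ is a multiple of $|d\chi|^2$. So $\kappa^*g$ is a multiple $e^{2w}$ of $|dz|^2$. Comparing area elements gives $e^{2w}=(\sqrt{\det g}\circ\kappa)J$, which proves \eqref{conformal factor}.

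Next we show that, for all $\varphi\in W^{1,2}_0(\mathring D_{1-6\alpha})$,
\begin{equation}\label{weak equation}
\int\sum_{i,j}g^{ij}\,\partial_i\varphi\,\partial_jF\,\sqrt{\det g}=-\int\varphi\,(H\circ F)\sqrt{\det g}.
\end{equation}
As $g$ is uniformly elliptic and $H\circ F\in L^2$, we may assume $\varphi\in C^1_c$. Extend $\varphi\circ F^{-1}$ to a Lipschitz function on $\R^n$, and multiply it by a cutoff which equals $1$ on $F(\spt\varphi)$. This gives a Lipschitz function $\Phi$, compactly supported in $\mathring B_{1-5\alpha}$, with $\Phi\circ F=\varphi$. Let $\Phi_s$ be its mollifications, and use $X=\Phi_se$ in \eqref{first variation} for constant vectors $e$. By Theorem \ref{chart}(3), Remark \ref{unit density} and the area formula, we obtain \eqref{weak equation} for $\Phi_s\circ F$. These functions converge uniformly to $\varphi$ with bounded Lipschitz constants. So their gradients converge weakly, and \eqref{weak equation} follows.

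Finally, take $\varphi=\xi\circ\chi$ with $\xi\in C^\infty_c(\mathring D_{1-7\alpha})$, and change variables by $\kappa$. By \eqref{conformal factor}, the identity \eqref{weak equation} becomes $\int\nabla\xi\cdot\nabla f=-\int\xi\,(H\circ f)e^{2w}$.
\end{proof}

\section{Lipschitz estimates}\label{lipschitz}

We need two classical estimates in the plane. The first is the weighted bound for singular integrals, applied to the second derivatives of the Newtonian potential.

\begin{theorem}[Coifman--Fefferman \cite{CF}]\label{weighted}
Suppose $\omega>0$ satisfies the $A_2$ condition $\int_D\omega\int_D\omega^{-1}\le K|D|^2$ for all disks $D$. If $\phi\in L^2(\omega\,dx)$ has compact support and $u=\frac1{2\pi}\log|\cdot|*\phi$, then
\[
\int_{\R^2}|\nabla^2u|^2\omega\le C(K)\int_{\R^2}|\phi|^2\omega .
\]
\end{theorem}

\begin{theorem}[{\cite{W}, \cite{CLMS}; see \cite[Chapter 3]{H}}]\label{wente}
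Let $D$ be a disk and $a,b\in W^{1,2}(D,\R^n)$. The equation $\Delta v=\partial_1a\cdot\partial_2b-\partial_2a\cdot\partial_1b$ has a solution on $D$ with
\[
\|v\|_{L^\infty}+\|\nabla v\|_{L^2}+\|\nabla^2v\|_{L^1}\le C\|\nabla a\|_{L^2}\|\nabla b\|_{L^2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ and $w$ be as in Proposition \ref{conformal}.

\emph{Step 1. The weighted Hessian estimate.} Let $\phi=(H\circ f)e^{2w}$ on $D_{1-7\alpha}$ and $\phi=0$ elsewhere. By \eqref{conformal factor} and the area formula,
\[
\int|\phi|\le\int_{B_1}|H|\,d\mu\le C\varepsilon,\qquad\int|\phi|^2J^{-1}\le2\int_{B_1}|H|^2d\mu\le2\varepsilon^2 .
\]
So the Newtonian potential $u$ of $\phi$ has $\|u\|_{L^1(D_1)}\le C\varepsilon$. By Lemma \ref{A2} and Theorem \ref{weighted}, it also has $\int|\nabla^2u|^2J^{-1}\le C\varepsilon^2$. By \eqref{mean curvature equation}, the map $f-\ii-u$ is harmonic in $\mathring D_{1-7\alpha}$, with $L^1$ norm at most $\psi$. Hence its Hessian is bounded by $\psi$ on $D_{1-8\alpha}$.

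By \eqref{kappa close}, $D_{R-\psi}\subset\kappa(D_R)\subset D_{R+\psi}$, and so
\begin{equation}\label{area}
\Big|\int_{D_R}J-\pi R^2\Big|\le\psi\qquad\text{for }R\le1 .
\end{equation}
Lemma \ref{A2} then gives $\int_{D_1}J^{-1}\le C$. Adding the estimates for $u$ and $f-\ii-u$, we conclude that
\begin{equation}\label{hessian}
\int_{D_{1-8\alpha}}|\nabla^2f|^2e^{-2w}\le\psi .
\end{equation}
Since $e^{\pm2w}$ are integrable, we also have $f\in W^{2,1}$ and $w\in L^1$ on this disk.

\emph{Step 2. The conformal factor.} Write $f_i=\partial_if$ and $e_i=e^{-w}f_i$, so that $e_1,e_2$ are orthonormal. Apply the chain rule to $\frac12\log(|f_i|^2+s)$ and $f_i(|f_i|^2+s)^{-1/2}$, and let $s\to0$. The gradients are dominated by $Ce^{-w}|\nabla^2f|$. So $w,e_1,e_2\in W^{1,2}(D_{1-8\alpha})$, and for $i,j\in\{1,2\}$,
\[
\partial_jw=e^{-w}e_i\cdot\partial_jf_i,\qquad\partial_je_i=e^{-w}\partial_jf_i-(\partial_jw)\,e_i .
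\]
By \eqref{hessian}, the $L^2$ norms of $\nabla w$, $\nabla e_1$, $\nabla e_2$ are at most $\psi$. From $\partial_1f_2=\partial_2f_1$ we get
\[
\partial_1w=e_2\cdot\partial_2e_1,\qquad\partial_2w=e_1\cdot\partial_1e_2=-e_2\cdot\partial_1e_1 .
\]
Hence, as distributions,
\[
\Delta w=\partial_1e_2\cdot\partial_2e_1-\partial_2e_2\cdot\partial_1e_1 .
\]
Let $v$ be the solution given by Theorem \ref{wente} on $D_{1-8\alpha}$. Then $w-v$ is harmonic and $\|\nabla(w-v)\|_{L^2}\le\psi$. So $w-v$ is within $\psi$ of a constant $c$ in $C^2(D_{1-9\alpha})$, and $|w-c|\le\psi$ on that disk. Integrating $e^{2w}$ over it and using \eqref{conformal factor} and \eqref{area}, we find $|c|\le\psi$. Thus
\begin{equation}\label{w estimate}
\|w\|_{L^\infty(D_{1-9\alpha})}+\|\nabla w\|_{L^2(D_{1-9\alpha})}+\|\nabla^2w\|_{L^1(D_{1-9\alpha})}\le\psi .
\end{equation}
Now \eqref{hessian} gives $\|\nabla^2f\|_{L^2(D_{1-9\alpha})}\le\psi$. As $|f-\ii|\le\psi$, interpolation yields
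\begin{equation}\label{f estimate}
\|f-\ii\|_{W^{2,2}(D_{1-9\alpha})}\le\psi .
\end{equation}

\emph{Step 3. The bi-Lipschitz bound.} By \eqref{conformal factor} and \eqref{w estimate}, both singular values of $\nabla\kappa$ lie in $[1-\psi,1+\psi]$ almost everywhere on $D_{1-9\alpha}$. So $\kappa$ is $(1+\psi)$-Lipschitz on $D_{1-9\alpha}$, and $\chi$ is $(1+\psi)$-Lipschitz on the disk $D_{1-10\alpha}\subset\kappa(D_{1-9\alpha})$. Put $R=1-11\alpha$. Since $\kappa(D_R)\subset D_{1-10\alpha}$, Theorem \ref{chart}(2) gives
\begin{equation}\label{f bilip}
(1-\psi)|x-y|\le|f(x)-f(y)|\le(1+\psi)|x-y|\qquad\text{for }x,y\in D_R .
\end{equation}
Every $y\in\Sigma\cap B_{1-12\alpha}$ has the form $F(a)$, and $|\chi(a)|\le|y|+\psi\le R$. Hence $y=f(\chi(a))\in f(D_R)$.

\emph{Step 4. Conclusion.} Consider the map $z\mapsto f(Rz)$ on $D_1$, for which $w$ is replaced by $w(Rz)+\log R$. By Step 3, \eqref{w estimate} and \eqref{f estimate}, it satisfies (1)--(4) with error at most $C\alpha+\psi(\varepsilon|\alpha)$. For integers $j>20$ choose $\varepsilon_j\downarrow0$ so that, when $\alpha=1/j$ and $\varepsilon\le\varepsilon_j$, the construction applies and $\psi(\varepsilon|\alpha)\le1/j$. Using $\alpha=1/j$ for $\varepsilon_{j+1}<\varepsilon\le\varepsilon_j$ proves the theorem.
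\end{proof}

\section{Proof of Theorem \ref{chart}}\label{chart proof}

Let $T$ be the subspace in Lemma \ref{top}, and put $S=\Sigma\cap B_{1-3\alpha}$ and $r_k=2^{-k}\alpha/40$ for $k\ge0$. Following \cite{R,T,DT}, we move the points of $T$ toward $\Sigma$ one scale at a time.

\subsection{One step}
Fix $k$ and a maximal $r_k$-separated set $\{x_j\}\subset S$. Take standard bump functions equal to $1$ on $B(x_j,3r_k)$ and supported in $B(x_j,4r_k)$, and divide them by their sum. This gives a partition of unity $\{\eta_j\}$ on the $2r_k$-neighborhood of $S$. On a ball $B(x,2r_k)$ with $x\in S$, at most $C$ of the $\eta_j$ are nonzero, and each is $C/r_k$-Lipschitz. Let $L_j$ be an optimal plane for $\beta(x_j,10r_k)$, write $\Pi_j=\Pi_{L_j}$ and $P_j=P_{L_j}$, and define
\[
\sigma_k(a)=\sum_j\eta_j(a)\,\Pi_j(a).
\]

\begin{lemma}\label{one step}
Let $x\in S$, and suppose $\Sigma\cap B(x,20r_k)$ lies within distance $br_k$ of a plane $L$. For $a,a'\in B(x,2r_k)$ put $v=a-a'$ and $\tilde v=\sigma_k(a)-\sigma_k(a')$. Then
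\begin{equation}\label{first order}
|\sigma_k(a)-\Pi_L(a)|\le Cbr_k\qquad\text{and}\qquad|\tilde v-P_Lv|\le Cb|v| .
\end{equation}
If in addition $d(a,L)\le br_k$ and $|v-P_Lv|\le b|v|$, then
\begin{equation}\label{second order}
\big||\tilde v|^2-|v|^2\big|\le Cb^2|v|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Only indices with $|x_j-x|\le6r_k$ contribute. For these, $B(x,r_k)\subset B(x_j,10r_k)\subset B(x,20r_k)$. Comparing $L_j$ with the translate of $L$ through $x_j$, we see that $\Sigma\cap B(x_j,10r_k)$ lies within $2br_k$ of $L_j$. So Lemma \ref{planes} gives
\[
\|P_j-P_L\|\le Cb\qquad\text{and}\qquad|\Pi_j-\Pi_L|\le Cbr_k\ \text{ on }B(x,2r_k).
\]
The first estimate in \eqref{first order} follows at once. The second follows from
\[
\tilde v-P_Lv=\sum_j\big(\eta_j(a)-\eta_j(a')\big)\big(\Pi_j(a)-\Pi_L(a)\big)+\sum_j\eta_j(a')(P_j-P_L)v .
\]
For \eqref{second order}, write $\tilde v=v-\sum_j\xi_j$, where
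\[
\xi_j=\big(\eta_j(a)-\eta_j(a')\big)\big(a-\Pi_j(a)\big)+\eta_j(a')(v-P_jv).
\]
The additional hypotheses give $|a-\Pi_j(a)|\le Cbr_k$ and $|v-P_jv|\le Cb|v|$, so $|\xi_j|\le Cb|v|$. Since $\xi_j$ is normal to $L_j$, we have $|v\cdot\xi_j|=|(v-P_jv)\cdot\xi_j|\le Cb^2|v|^2$. Now expand $|\tilde v|^2$.
\end{proof}

\subsection{Iteration}
For $a_0\in T\cap B_{1-4\alpha}$ define $a_{k+1}=\sigma_k(a_k)$.

\begin{lemma}\label{orbit}
The sequence $a_k$ is well defined and converges to a point $F(a_0)\in S$. Moreover, $|a_k-F(a_0)|\le\psi r_k$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Let $\psi_0$ be the quantity $\psi$ in Lemma \ref{all scales}(3). We show by induction that
\begin{equation}\label{induction}
d(a_k,\Sigma)\le\delta r_k\qquad\text{and}\qquad|a_{k+1}-a_k|\le2\delta r_k
\end{equation}
for a suitable $\delta=\psi(\varepsilon|\alpha)$. By Lemma \ref{top}(1), we can choose $\delta$ so that the first inequality holds for $k=0$.

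Suppose the first inequality holds at step $k$ and the second at all earlier steps. Choose $x\in\Sigma$ with $|a_k-x|\le\delta r_k$. Then $|x-a_0|\le5\delta r_0$, so $x\in S$ and $a_{k+1}$ is defined. Let $L\ni x$ be the plane in Lemma \ref{all scales}(3) for $B(x,20r_k)$. The point $\Pi_L(a_k)$ lies in $L\cap B(x,r_k)$, so it is within $20\psi_0r_k$ of $\Sigma$. It is within $\delta r_k$ of $a_k$, and by \eqref{first order} it is within $C\psi_0r_k$ of $a_{k+1}$. Thus
\[
d(a_{k+1},\Sigma)\le C\psi_0r_k\qquad\text{and}\qquad|a_{k+1}-a_k|\le(\delta+C\psi_0)r_k ,
\]
with $C$ independent of $k$ and $\delta$. Taking also $\delta\ge2C\psi_0$ closes the induction. The lemma follows by summing \eqref{induction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chart}]
Item (1) is the case $k=0$ of Lemma \ref{orbit}.

For item (2), take two starting points $a_0\ne a_0'$, and put $x=F(a_0)$ and $v_k=a_k-a_k'$. Let $T_0=T$, and choose $b_0\le\psi$ so that $\Sigma\cap B(x,20r_0)$ lies within $b_0r_0$ of $T$. For $k\ge1$, let $b_k=\beta(x,20r_{k-1})$ and let $T_k$ be a corresponding optimal plane. By Theorem \ref{square},
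\begin{equation}\label{b sum}
\sum_{k\ge0}b_k^2\le\psi .
\end{equation}
We claim that if $|v_j|\le r_j$ for all $j\le k$, then
\begin{equation}\label{claim}
\big||v_{k+1}|^2-|v_k|^2\big|\le Cb_k^2|v_k|^2 .
\end{equation}
In this situation $a_j,a_j'\in B(x,2r_j)$ for $j\le k$, by Lemma \ref{orbit}. For $k=0$ the claim is \eqref{second order} with $L=T$. Let $k\ge1$, and assume the claim for $k-1$. It implies $|v_{k-1}|\le2|v_k|$. Applying \eqref{first order} to $\sigma_{k-1}$ with $L=T_k$, we get
\[
d(a_k,T_k)\le Cb_kr_k,\qquad|v_k-P_{T_k}v_k|\le|v_k-P_{T_k}v_{k-1}|\le Cb_k|v_k| .
\]
Also, $\Sigma\cap B(x,20r_k)$ lies within $40b_kr_k$ of $T_k$. So \eqref{second order} applies to $\sigma_k$ with the same plane $T_k$ and with $b=Cb_k$. This proves \eqref{claim}, with a constant independent of $k$.

By \eqref{b sum} and \eqref{claim}, we have $\big||v_m|-|v_0|\big|\le\psi|v_0|$ whenever $|v_j|\le r_j$ for all $j<m$. Since $r_k\to0$, there is a first $m\ge0$ with $|v_m|>r_m$. For this $m$, Lemma \ref{orbit} gives
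\[
|F(a_0)-F(a_0')-v_m|\le\psi r_m\le\psi|v_m| ,
\]
and item (2) follows.

For item (3), let $G$ be the image of $F$, which is compact. Suppose $y\in\Sigma\cap B_{1-5\alpha}$ has $s=d(y,G)>0$. By Lemma \ref{top}(1) and item (1), $s\le|y-F(\Pi_Ty)|\le\psi$. Let $x=F(a)$ be a point of $G$ nearest to $y$, so that $|a|\le1-5\alpha+\psi$. By item (2), the set $G\cap B(x,2s)$ contains the image of a disk of radius $2(1-\psi)s$ centered at $a$. By item (2) again and Remark \ref{unit density}, its $\mu$-measure is at least $4(1-\psi)\pi s^2$. The ball $B(y,s/2)$ lies in $B(x,2s)$ and misses $G$. Lemma \ref{all scales}(1) now gives
\[
4(1-\psi)\pi s^2+\tfrac14(1-\psi)\pi s^2\le\mu(B(x,2s))\le4(1+\psi)\pi s^2,
\]
which is impossible for small $\varepsilon$.
\end{proof}

\end{document}
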